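# Polynomial Maps with Periodic Critical Orbits: Braids, Betti Numbers and Tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the variety of degree $d$ polynomials with prescribed periodic critical orbits, containing $n$ points in all, and with $k$ free critical points. We show that below dimension $k$ it has the homotopy groups of the configuration space of $n$ points in the plane, and we compute its Euler characteristic. This determines all of its homology groups. For $k\ge2$ its fundamental group is the pure braid group. For the cubic curves $\mathcal S_p$ we also prove that the period $p$ tessellation is a cell decomposition for every $p$, answering a question of Bonifant and Milnor.

**Keywords:** periodic critical orbits, braid groups, Thurston iteration, Euler characteristic, parameter rays, tessellations.

**Mathematics Subject Classification (2020):** 37F10, 37F20, 37F46, 20F36.

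## 1. Introduction

Fix a degree $d\ge2$, a set $I$ of $n\ge1$ labels, a permutation $\tau$ of $I$, and integers $m_i\ge1$. Assume that every cycle of $\tau$ contains a label with $m_i\ge2$, and that
$$k~=~d-1-\sum_i(m_i-1)~\ge~0 .$$
Let $\mathcal C$ be the space of configurations $z=(z_i)_{i\in I}$ of distinct points in $\mathbb C$. Let $\mathcal S$ be the space of pairs $(F,z)$, where $z\in\mathcal C$ and $F$ is a monic centered polynomial of degree $d$ which maps each $z_i$ to $z_{\tau(i)}$ with local degree at least $m_i$. Thus $F$ has marked superattracting cycles and $k$ ***free critical points***. The basic example, with $n=p$ and $k=1$, is Milnor's curve $\mathcal S_p$ of cubic maps
$$F_{a,v}(x)=x^3-3a^2x+2a^3+v$$
for which $a$ has period exactly $p$. (See [M].)

The space $\mathcal C$ is aspherical, and its fundamental group is the pure braid group [FN]. Its homology is free abelian, with Poincaré polynomial $\prod_{j<n}(1+jt)$ [Ar]. A map is ***$k$-connected*** if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

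Call a coloring of $I$ with $d$ colors ***separating*** if no two labels have the same sequence of colors under iteration of $\tau$. Let $N$ be the number of separating colorings, divided by $d$. For a single cycle of length $p$, the numbers $N=N_d(p)$ are determined by $\sum_{e|p}N_d(e)=d^{p-1}$.

**Theorem A (Topology of $\mathcal S$).** *The space $\mathcal S$ is a smooth affine variety of dimension $k$.*

**(a)** *The map $\mathcal S\to\mathcal C$ which records the marked orbits is $k$-connected.*

**(b)** *The Euler characteristic is $\chi(\mathcal S)=(-1)^k\binom{n-2}{k}N$.*

**Corollary 1.1.** *If $k\ge1$, every pure braid is traced out by the marked orbits along some loop in $\mathcal S$. If $k\ge2$, then $\pi_1(\mathcal S)$ is the pure braid group on $n$ strands, and the universal covering of $\mathcal S$ is homotopy equivalent to a wedge of $k$-spheres. The homology of $\mathcal S$ is free abelian and vanishes above dimension $k$. For $n\ge2$ the Betti numbers are*
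$$b_j=e_j(1,\dots,n-1)\quad(j<k),\qquad b_k=\binom{n-2}{k}N+e_{k-1}(2,\dots,n-1),$$
*where $e_j$ is the $j$-th elementary symmetric function and $e_{-1}=0$.*

For $\mathcal S_p$, part (b) is the formula of Bonifant, Kiwi and Milnor [BKM]. Connectedness, the lowest case of part (a), was proved for $\mathcal S_p$ by Arfeux and Kiwi [AK]. When $k\ge n-1$ the topology of $\mathcal S$ can be read off from Hermite interpolation. To our knowledge, the fundamental group and the Betti numbers had not been determined in the range $2\le k<n-1$.

The second result concerns the cubic curves. A parameter ray in an escape region of $\mathcal S_p$ is labeled by the angle $\theta$ of the dynamic ray through the co-critical point $2a$. It has ***co-period*** $q$ if one of $\theta\pm1/3$ has exact period $q$ under tripling. Bonifant and Milnor [BM] use the rays of co-period $q$, with their endpoints, to cut the compactified curve into the faces of a ***tessellation*** $\mathbf{Tes}_q(\overline{\mathcal S}_p)$. For $q\ne p$ these faces need not be simply connected. They leave the case $q=p$ open [BM, §§3 and 5].

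**Theorem B (Cell Theorem).** *For every $p\ge1$, each face of $\mathbf{Tes}_p(\overline{\mathcal S}_p)$ is simply connected, and the one-skeleton is connected.*

The paper is arranged as follows.

Section 2 develops the tool common to both theorems, which compares $\mathcal S$ with a space defined without dynamics. For $k=0$ this is essentially the theorem of Thurston and Berstein–Levy ([DH1], [BFH]). The idea of comparing a parameter space with a space of branched coverings, by a modified Thurston iteration, is due to Rees [R]. Hubbard [H] proposed studying $\mathcal S_p$ through Epstein's deformation spaces. For quadratic rational maps the analogous comparison is not an equivalence ([HK], [FKS]). Compare also [Ba].

Section 3 proves Theorem A(a), using a theorem of Lefschetz type from the Appendix.

Section 4 proves smoothness and computes the Euler characteristic.

Section 5 proves Theorem B. Its key step is a version, for rays of one exact period, of the separation theorem of Goldberg and Milnor [GM]. None of the conjectures in [BM] is assumed.

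## 2. Straightening in Families

**Definition 2.1.** Let $\mathcal H$ be the space of pairs $(F,z)$, where $F$ is monic and centered of degree $d$, with local degree at least $m_i$ at $z_i$, and where the $n$ points
$$w_{\tau(i)}=F(z_i)$$
are distinct. There are two maps $z,w:\mathcal H\to\mathcal C$, and $\mathcal S$ is the set where they agree. Write
$$F'=PQ,\qquad P(x)=\prod_i(x-z_i)^{m_i-1},\qquad Q(x)=d\prod_{j=1}^k(x-c_j).\tag{1}$$
Taking $z$, $Q$ and $F(0)$ as coordinates, subject to the linear centering condition, we see that $\mathcal H$ is the complement of a hypersurface in $\mathbb C^{n+k}$.

Let $\widetilde{\mathcal H}$ be the covering space of $\mathcal H$ consisting of triples $(F,z,[\gamma])$, where $[\gamma]$ is a homotopy class of paths in $\mathcal C$ from $w$ to $z$. Constant paths embed $\mathcal S$ in $\widetilde{\mathcal H}$.

**Theorem 2.2 (Straightening Theorem).** *The inclusion $\mathcal S\subset\widetilde{\mathcal H}$ is a weak homotopy equivalence. In particular, a loop in $\mathcal S$ which is null-homotopic in $\mathcal H$ is null-homotopic in $\mathcal S$.*

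**Notation.** Let $D_r$ be the closed disk of radius $r$ about the origin. A quasiconformal homeomorphism of $\mathbb C$ is ***normalized*** if it is conformal near infinity, of the form $x+O(1/x)$. Each compactly supported Beltrami coefficient $\mu$ determines a unique normalized map $h^\mu$. If $\mu$ is supported in $D_r$, then Koebe's theorem, the maximum principle and the Schwarz lemma give
$$h^\mu(D_r)\subset D_{2r},\qquad |h^\mu-\mathrm{id}|\le3r\|\mu\|.\tag{2}$$
In a ***continuous family*** of coefficients we require continuity in measure, uniformly bounded supports, and norms bounded away from one. The maps $h^\mu$ then vary continuously.

Normalized maps act on $\mathcal H$ by
$$h\cdot(F,z)=\big(h\circ F\circ\widehat h^{-1},\ \widehat h(z)\big),\qquad\text{where}\quad h=h^\mu,\quad\widehat h=h^{F^*\mu}.\tag{3}$$
The points $w_i$ and the critical values are moved by $h$. By compactness and the uniqueness of $\widehat h$, this action is continuous for uniform convergence of $h$ with bounded dilatation and support. Note also that
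$$s\,h(x/s)\longrightarrow x\qquad\text{as } s\to0,\tag{4}$$
which contracts any family of normalized maps to the identity.

**Lemma 2.3 (Tightening).** *Given $r,\sigma>0$ and $\kappa<1$, there exists $\epsilon>0$ with the following property. Let $\nu$ be supported in $D_{2r}$ with $\|\nu\|\le\kappa$, and let $z$ be a configuration in $D_{2r}$ with mutual distances at least $\sigma$. Then we can choose $\mu$, depending continuously on $(\nu,z)$, so that:*

1. $\|\mu\|\le(1-\epsilon)\|\nu\|$;
2. *$h^\mu=h^\nu$ at the points $z_i$ and outside $D_{12r}$;*
3. *the paths $h^{s\mu}(z)$ and $h^{s\nu}(z)$, $0\le s\le1$, are homotopic in $\mathcal C$ with endpoints fixed.*

*Proof.* Constants will depend only on $r,\sigma,\kappa,n$. Put $g=h^{(1-\epsilon)\nu}$ and $E=h^\nu\circ g^{-1}-\mathrm{id}$. The function $\lambda\mapsto h^{\lambda\nu}(x)-x$ is holomorphic and bounded by $6r$ for $|\lambda|<1/\|\nu\|$. Cauchy's estimate therefore gives $|E|\le C\epsilon\|\nu\|$. Moreover $E$ is holomorphic outside $D_{4r}$.

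The points $g(z_i)$ lie in $D_{4r}$. They are uniformly separated, by compactness of normalized quasiconformal maps. Let $E_0$ be the polynomial of degree less than $n$ which agrees with $E$ at these points. Fix a smooth cutoff function $\beta$, equal to one on $D_{5r}$ and to zero outside $D_{6r}$, and set
$$K=\mathrm{id}+\beta E_0+(1-\beta)E .$$
The derivative of $K-\mathrm{id}$ is bounded by $C'\epsilon\|\nu\|$. For small $\epsilon$, it follows that $K$ is a normalized diffeomorphism whose Beltrami coefficient has norm at most $2C'\epsilon\|\nu\|\le(1-\epsilon)\|\nu\|$.

Define $\mu$ by $h^\mu=K\circ g$. Since $K$ is conformal on $g(D_{2r})$, while $g$ is conformal outside $D_{2r}$, we obtain the first property. The second follows from the construction and (2). For the third, let $\epsilon$ decrease to zero. This deforms $\mu$ to $\nu$ without moving $h^\mu(z)$. ∎

**Proof of Theorem 2.2.** Let $B$ be a closed ball of any dimension. We must deform a given map $(B,\partial B)\to(\widetilde{\mathcal H},\mathcal S)$ into $\mathcal S$, keeping $\partial B$ fixed. Everything below depends continuously on a point of $B$, and all bounds are uniform over $B$.

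**Step 1: States.** A ***state*** is a triple $(F,z,\mu)$ with $(F,z)\in\mathcal H$ and $h^\mu(w)=z$. It represents the point of $\widetilde{\mathcal H}$ with $\gamma(s)=h^{s\mu}(w)$.

Since $\mathcal C$ is aspherical, the given classes $[\gamma]$ have a continuous family of representatives which are constant over $\partial B$. We may take them piecewise linear in time. Extend them, using bump functions, to compactly supported isotopies of the plane which are trivial over $\partial B$. Let $\mu_0$ be the Beltrami coefficient of the final diffeomorphism. Since Beltrami coefficients form a convex set, the path $h^{s\mu_0}(w)$ is homotopic to $\gamma$. Thus the given map is represented by states $(F_0,z^0,\mu_0)$, with $\mu_0=0$ over $\partial B$.

**Step 2: The iteration.** Given a state $(F_\ell,z^\ell,\mu_\ell)$, set
$$h_\ell=h^{\mu_\ell},\qquad\nu_\ell=F_\ell^*\mu_\ell,\qquad(F_{\ell+1},z^{\ell+1})=h_\ell\cdot(F_\ell,z^\ell).$$
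Then $w^{\ell+1}=z^\ell$, so $(F_{\ell+1},z^{\ell+1},\nu_\ell)$ is again a state. Define $\mu_{\ell+1}$ by applying Lemma 2.3 to $(\nu_\ell,z^\ell)$, with $\kappa=\sup_B\|\mu_0\|$. To justify this, we must find values of $r$ and $\sigma$ which work at every stage and do not depend on $\epsilon$.

**Step 3: The bounds.** Put $g=h_0\circ F_0$. Choose $r$ so that $z^0$ lies in $D_r$, and so that outside $D_r$ the map $g$ is holomorphic with $|g|>20r$. Put
$$\Phi_\ell=h_\ell\circ\cdots\circ h_1,\qquad\Psi_\ell=\widehat h_\ell\circ\cdots\circ\widehat h_0,\qquad\Phi_0=\Psi_{-1}=\mathrm{id}.$$
Then
$$F_{\ell+1}\circ\Psi_\ell=\Phi_\ell\circ g.\tag{5}$$

Assume inductively that $\Psi_{\ell-1}$ is conformal outside $D_r$, and that $\Phi_\ell=\Psi_{\ell-1}$ outside $D_{20r}$. By (5), $\Psi_\ell$ is also conformal outside $D_r$. Hence both $z^\ell$ and the support of $\nu_\ell$ lie in $\Psi_{\ell-1}(D_r)\subset D_{2r}$. If $|x|>20r$, then $|\Psi_{\ell-1}(x)|>12r$, and Lemma 2.3 gives $\Phi_{\ell+1}(x)=\Psi_\ell(x)$. This continues the induction.

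By (5), the $F_{\ell+1}$-preimages of the point $\Phi_\ell(0)\in D_{40r}$ all lie in $D_{2r}$. Thus the first two derivatives of $F_{\ell+1}$ on $D_{2r}$ are bounded by a constant $L=L(r,d)\ge1$. Write $\delta_\ell(i,j)=|z_i^\ell-z_j^\ell|$ for $i\neq j$. Since $F_{\ell+1}(z_i^{\ell+1})=z^\ell_{\tau(i)}$, we have
$$\delta_\ell(\tau i,\tau j)\le L\,\delta_{\ell+1}(i,j),\qquad\text{and}\qquad\delta_\ell(\tau i,\tau j)\le L\,\delta_{\ell+1}(i,j)^2\quad\text{if }m_i\ge2 .$$
(Compare the spider algorithm [HS].) Let $T$ be the order of $\tau$. Every cycle contains a critical label, so $\delta_\ell(i,j)\le L^{2T}\delta_{\ell+T}(i,j)^2$. By induction, all of these distances are at least
$$\sigma=\min\big(L^{-2T},\ L^{-T}\min\delta_0\big).$$

**Step 4: Convergence.** The path $s\mapsto h^{s\mu_\ell}\cdot(F_\ell,z^\ell)$ leads to $(F_{\ell+1},z^{\ell+1})$. Along it, $w$ traces the path $\gamma$ of the $\ell$-th state, while $z$ traces $h^{s\nu_\ell}(z^\ell)$. By the third property in Lemma 2.3, its lift to $\widetilde{\mathcal H}$ joins the $\ell$-th state to the next one.

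We have $\|\mu_\ell\|\le(1-\epsilon)^\ell\kappa$. By (2), these paths and the paths $\gamma$ have exponentially small diameter. Their concatenation therefore converges uniformly. In the limit $w=z$, the points $z_i$ are still $\sigma$-separated, and the class $[\gamma]$ is trivial. Nothing moves over $\partial B$. This is the required deformation. ∎

## 3. Braids

We first allow the leading coefficient to vary. For $z\in\mathcal C$ and any polynomial $Q$ of degree at most $k$, let $F$ be a primitive of $PQ$. Define
$$e(z,Q)=\Big(\big(F(z_i)\big)_i \text{ modulo constants},\ \text{ coefficient of }x^k\text{ in }Q\Big)~\in~(\mathbb C^I/\mathbb C)\times\mathbb C .$$
This expression is linear in $Q$.

**Lemma 3.1.** *The map $e$ is a submersion wherever $Q\ne0$. The map $w:\mathcal H\to\mathcal C$ is also a submersion.*

*Proof.* It suffices to give the values $F(z_i)$ arbitrary velocities $y_i$, using a variation $\dot F$ of degree at most $\deg F-2$. A variation $(\dot F,\dot z)$ does this, and respects the conditions on local degrees, exactly when
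$$\dot F+\dot z_iF'-y_i\quad\text{vanishes to order }m_i\text{ at }z_i\tag{6}$$
for every $i$. Let $n_i\ge m_i$ be the actual local degree. Since $\sum(n_i-1)\le\deg F-1$, Hermite interpolation provides an $\dot F$ such that each $\dot F-y_i$ vanishes to order $n_i-1$ at $z_i$. If $n_i>m_i$, take $\dot z_i=0$. If $n_i=m_i$, then $F'$ vanishes to order exactly $m_i-1$, and we choose $\dot z_i$ to cancel the one remaining coefficient. ∎

**Proof of Theorem A(a).** Apply the theorem of the Appendix to $e$, with $U=(\mathcal C/\mathbb C)\times\mathbb C^*$. Dividing by $\mathbb C^*$ amounts to making $F$ monic. Restoring the additive constant, and translating the source so that $F$ is centered, do not change homotopy types. It follows that
$$(w,z):\mathcal H\longrightarrow\mathcal C\times\mathcal C$$
is $k$-connected.

Let $\Pi\to\mathcal C\times\mathcal C$ be the covering whose points are homotopy classes of paths in $\mathcal C$. Its pullback to $\mathcal H$ is $\widetilde{\mathcal H}$, so $\widetilde{\mathcal H}\to\Pi$ is also $k$-connected. The endpoint map $\Pi\to\mathcal C$ is a homotopy equivalence, since its fiber is the contractible universal covering of $\mathcal C$. By Theorem 2.2, the composition $\mathcal S\to\widetilde{\mathcal H}\to\Pi\to\mathcal C$ is $k$-connected. ∎

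## 4. Counting

We will deform the tangent bundle of $\mathcal S$ to an explicit trivial bundle, keeping control at infinity. The Euler characteristic then becomes a Bezout number.

For a bounded, compactly supported Beltrami differential $\nu$, let
$$X_\nu(x)=\frac1\pi\iint\frac{\nu(\zeta)}{x-\zeta}\,dA(\zeta)$$
be the derivative of $h^{s\nu}(x)$ at $s=0$. Let $\xi_\nu$ be the corresponding tangent vector to $\mathcal H$ under the action (3). Along $\xi_\nu$, the points $w_i$ and the critical values move with velocity $X_\nu$, while the points $z_i$ move with velocity $X_{F^*\nu}$.

The next lemma uses the contraction principle of Thurston and Epstein. For the role of the parameter $\lambda$, compare [LSS2].

**Lemma 4.1 (Transversality).** *At every point of $\mathcal S$, and for $0\le\lambda\le1$, the linear map $dw-\lambda\,dz:T\mathcal H\to\mathbb C^I$ is onto.*

*Proof.* Suppose that $\sum b_i(dw_i-\lambda\,dz_i)=0$, and put $\phi(x)=\sum b_i/(z_i-x)$. Evaluating on $\xi_\nu$ gives $\iint\phi\,\nu=\lambda\iint\phi\,F^*\nu$. Choose $R$ so that $F^{-1}(D_R)$ lies in the interior of $D_R$, and take $\nu=|\phi|/\phi$ on $D_R$. Then $\iint_{D_R}|\phi|\le\iint_{F^{-1}(D_R)}|\phi|$. Hence $\phi=0$. ∎

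Thus $\mathcal S$ is smooth of dimension $k$. The kernels form a continuous family of rank $k$ bundles $K_\lambda$ over $\mathcal S$, with $K_1=T\mathcal S$.

**Lemma 4.2 (No Collisions).** *If the marked points are allowed to coincide, the equations $F(z_i)=z_{\tau(i)}$ define, as a scheme, a disjoint union of varieties of the same kind as $\mathcal S$. There is one for each $\tau$-invariant equivalence relation on $I$, obtained by adding the numbers $m_i-1$ within each class. In particular, $\mathcal S$ is closed in $\mathbb C^{n+k}$.*

*Proof.* With $T$ the order of $\tau$, the equations imply
$$z_i-z_j=F^{\circ T}(z_i)-F^{\circ T}(z_j)=(z_i-z_j)\,\Delta ,$$
where $\Delta$ is a polynomial. At a solution with $z_i=z_j$ we have $\Delta=(F^{\circ T})'(z_i)=0$. Therefore $z_i-z_j$ vanishes in the local ring there. ∎

For $k\ge1$, let $v_j=F(c_j)$ be the free critical values, and put
$$u=\sum_j|v_j|^2,\qquad\omega=\sum_j\overline{v_j}\,\dot F(c_j).$$
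The function $u$ and the complex linear form $\omega$ are continuous on $\mathcal H$, and $\partial u=\omega$ off the hypersurface where $Q$ has a multiple root. Hence $u$ is $C^1$, with $\partial u=\omega$ everywhere.

**Lemma 4.3 (Control at Infinity).** *The function $u$ is proper on $\mathcal S$. Outside one compact subset of $\mathcal S$, some $v_j$ lies outside the set $\{0\}\cup\{z_i\}$, and the restriction of $\omega$ to $K_\lambda$ is nonzero for every $\lambda\in[0,1]$.*

*Proof.* Let $R$ be the largest modulus of a critical value. For $\rho\ge R$, Koebe's theorem applied to the inverse of $F^{1/d}$ gives $F^{-1}(D_\rho)\subset D_{2\rho^{1/d}}$. Thus a bound on $R$ bounds $F$, and by Lemma 4.2 it defines a compact subset of $\mathcal S$. If $R$ is large, all periodic points lie in $F^{-1}(D_{2R})\subset D_{R/2}$. Then $R=\max|v_j|$, which proves the first two assertions.

Fix a smooth function $\beta\ge0$ supported in $(1/2,2)$, with $\beta(1)=1$. For large $R$ put
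$$Y(x)=\beta(|x|/R)\,x,\qquad\nu=\sum_{\ell\ge0}\lambda^\ell\,(F^{\circ\ell})^*\overline\partial Y .$$
The summands have disjoint supports, so $\|\nu\|$ is bounded independently of $F$ and $\lambda$. Since $\nu=\overline\partial Y+\lambda F^*\nu$, we have $X_\nu=Y+\lambda X_{F^*\nu}$. As $Y$ vanishes at the marked points, it follows that $\xi_\nu\in K_\lambda$. Also $X_{F^*\nu}=O(R^{1/d})$, by the size of the support. Therefore
$$\operatorname{Re}\omega(\xi_\nu)\ge R^2-O(R^{1+1/d})>0 .\qquad∎$$

Let $\mathcal S^\sharp\to\mathcal S$ be the finite flat map of degree $k!$ obtained by ordering the points $c_j$.

**Lemma 4.4 (Bezout Count).** *For each $j\le k$ let $E_j$ be one of the functions $v_j$, $c_j-z_i$, or $c_j-c_l$ with $l<j$. Assign degree $d$ to the first and degree one to the others. Then the equations $E_1=\dots=E_k=0$ have $N\prod\deg E_j$ solutions on $\mathcal S^\sharp$, counted with multiplicity.*

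*Proof.* First allow the marked points to coincide. Give weight one to the $n+k-1$ independent coordinates among the $z_i$ and $c_j$, and weight $d$ to $F(0)$. The leading parts of our equations are $F(z_i)=0$ and $E_j=0$. These force every critical value to vanish, so that $F(x)=x^d$ and all coordinates are zero. By the weighted Bezout theorem there are $d^{n-1}\prod\deg E_j$ solutions.

By Lemma 4.2, this total is the sum of the corresponding counts over all quotients of $(I,\tau)$. On the other hand, each of the $d^n$ colorings of $I$ comes from a separating coloring of exactly one quotient. Thus the numbers $N$ for these quotients add up to $d^{n-1}$. The lemma follows by induction on $n$. ∎

**Proof of Theorem A(b).** For $k=0$ this is Lemma 4.4, so let $k\ge1$. By the Poincaré–Hopf theorem for the proper function $u$, the section $\omega$ of $K_1^*$ has total index $(-1)^k\chi(\mathcal S)$. By Lemma 4.3, its index as a section of $K_0^*$ is the same.

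According to (6), an element of $K_0$ is a pair $(\dot F,\dot z)$ with
$$\dot F=Pg,\qquad\deg g<k,\qquad g(z_i)+Q(z_i)\dot z_i=0 .$$
Let $Z$ be the polynomial of degree less than $n$ with $Z(z_i)=\dot z_i$. The last condition says that
$$g+QZ=h\prod_i(x-z_i)$$
for a polynomial $h$ of degree less than $k$. Conversely $h$ determines $g$ and $Z$, by division by $Q$. Thus $K_0$ is the trivial bundle of such polynomials $h$, and
$$\omega(h)=\sum_j\overline{v_j}\,M(c_j)\,h(c_j),\qquad M(x)=\prod_i(x-z_i)^{m_i}.$$

Pull back to $\mathcal S^\sharp$, which multiplies the index by $k!$, and use the basis $h_j=\prod_{l<j}(x-c_l)$. For $0\le t\le1$ put
$$\sigma_j^t=\sum_{l\ge j}t^{\,l-j}\,\overline{v_l}\,M(c_l)\,h_j(c_l).$$
Then $\sigma^1$ is the coordinate vector of $\omega$. If $\sigma^t=0$ with $t>0$, the functional $h\mapsto\sum t^l\,\overline{v_l}M(c_l)h(c_l)$ vanishes. Evaluations at distinct points $c_l$ are independent, so $v_lM(c_l)=0$ for every $l$. For $t=0$ the same conclusion follows by induction on $l$. Hence every $v_l$ lies in $\{0\}\cup\{z_i\}$, and all zeros stay in one compact set by Lemma 4.3.

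We may therefore compute the index from
$$\sigma_j^0=\overline{v_j}\,\prod_i(c_j-z_i)^{m_i}\prod_{l<j}(c_j-c_l).$$
The index is additive when one coordinate is factored, and changes sign when one coordinate is conjugated. Lemma 4.4 now gives
$$k!\,(-1)^k\chi(\mathcal S)=N\prod_{j=1}^k\Big(\sum_im_i+j-1-d\Big)=N\prod_{j=1}^k(n-2-k+j)=k!\binom{n-2}{k}N.\qquad∎$$

**Proof of Corollary 1.1.** A smooth affine variety of dimension $k$ has the homotopy type of a $k$-dimensional complex [AF]. Thus $H_k$ is free and the higher homology vanishes. The lower groups are those of $\mathcal C$ by part (a), and part (b) then determines $b_k$. The statements about $\pi_1$ are contained in part (a). For $k\ge2$ the universal covering is $(k-1)$-connected and homotopically $k$-dimensional, hence equivalent to a wedge of $k$-spheres. ∎

**Example 4.5.** For the surface of quartic polynomials with a marked critical point of period $p$ we obtain the following values.

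| $p$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $b_1$ | 3 | 6 | 10 | 15 |
| $b_2$ | 2 | 65 | 774 | 6044 |
| $\chi$ | 0 | 60 | 765 | 6030 |

## 5. Tessellations

Fix $p\ge2$ and a face $\mathcal F$ of $\mathbf{Tes}_p(\overline{\mathcal S}_p)$. For $F=F_{a,v}$ write $a_j=F^{\circ j}(a)$ and $v'=F(-a)=v+4a^3$. The map is ***Misiurewicz*** if $-a$ eventually lands on a repelling cycle. We use two results from [BM].

- **Landing Theorem.** A parameter ray whose angle $\theta$ is rational and not co-periodic lands at a Misiurewicz map, for which the dynamic $\theta$ ray lands at $2a$. Co-periodic rays land at parabolic maps.
- **Tessellation Landing Theorem.** Throughout $\mathcal F$, the dynamic rays of period $p$ land at repelling points which vary holomorphically, with a constant landing pattern.

Since $\mathcal F$ meets an escape region, the first result shows that it contains Misiurewicz maps.

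For $F\in\mathcal F$ let $\Gamma_0=\Gamma_0(F)$ be the union of the rays of exact period $p$ with their landing points. Put $\Gamma_\ell=F^{-\ell}(\Gamma_0)$. These sets increase with $\ell$, and contain none of the points $a_j$.

**Definition 5.1 (Stars, Regions and Corners).** A ***star*** consists of a point, its ***center***, together with finitely many disjoint arcs joining it to infinity. Given a finite disjoint union of stars in a surface, the complementary components are its ***regions***. The sectors between consecutive arcs at a center are its ***corners***. A star with one arc has one corner. The ***dual graph*** has a node for each star and each region, and a link for each corner. In the plane, the regions are simply connected and the dual graph is a tree.

### Itineraries

If $F\in\mathcal F$ is Misiurewicz, each $\Gamma_\ell$ is a disjoint union of stars. Consider a sequence $Z_0,Z_1,\dots,Z_e=Z_0$ of its regions. The ***degree*** $\delta$ of this sequence is the product of the degrees of the proper maps $F:Z_j\cap F^{-1}(Z_{j+1})\to Z_{j+1}$. A point or corner ***follows*** the sequence if its $j$-th image belongs to $Z_j$ for every $j$.

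**Lemma 5.2 (Fixed Point Count).** *Let $\mathbf i$ be the number of points, and $\mathbf c$ the number of corners, which follow the sequence and are fixed by $F^{\circ e}$. Then $\mathbf i+\mathbf c=\delta$. In particular, $\mathbf i$ is determined by the angles and landing pattern of $\Gamma_\ell$.*

*Proof.* Let $Z$ be the part of $Z_0$ inside some equipotential, and let $\phi:Z\to\mathbb D$ be a Riemann map. Its inverse extends continuously to the closed disk. For $0\le t\le1$ consider the holomorphic function
$$H_t(x)=\prod_y\big(\phi(x)-t\,\phi(y)\big),\qquad x\in Z,$$
where $y$ runs over the $\delta$ preimages of $x$ under $F^{\circ e}$ which follow the sequence, with multiplicity. For $t<1$ all zeros satisfy $|\phi|\le t$. Hence there are exactly $\delta$ of them, as for $t=0$.

The zeros of $H_1$ are the $\mathbf i$ fixed points. They are simple since $F$ has no parabolic cycle. As $t\to1$, the remaining zeros tend to the boundary. At any limit, $x$ and one of its preimages $y$ approach the same prime end. The corresponding boundary point is fixed, so it is the center of a star, and the prime end is one of the $\mathbf c$ corners.

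It remains to see that exactly one zero tends to each such corner. Choose a small linearizing disk about its center, which is repelling. Let $V$ be the component of the intersection of this disk with $Z$ which contains the corner. Only the local inverse branch $y_0$ of $F^{\circ e}$ can contribute zeros there. This branch maps $V$ into the part of $V$ within a smaller disk. For $t$ close to one, uniform continuity of $\phi^{-1}$ shows that $x\mapsto\phi^{-1}\big(t\,\phi(y_0(x))\big)$ maps $V$ into a compact subset of $V$. It therefore has exactly one fixed point, which is simple. ∎

Let $W_j$ be the region of $\Gamma_0$ containing $a_j$. With regions labeled by their angles, this sequence is the same for all $F\in\mathcal F$.

**Theorem 5.3 (Itinerary Theorem).** *The sequence $(W_j)$ has minimal period $p$. Hence $\Gamma_{p-1}$ separates the points $a_j$ from one another for every $F\in\mathcal F$. If $F$ is Misiurewicz, then $a$ is the only fixed point of $F^{\circ p}$ which follows $(W_j)$.*

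*Proof.* We may assume that $F$ is Misiurewicz. Let $r$ be the minimal period, and put $m=p/r$. The degree $\delta$ of $W_0,\dots,W_r$ is at least two, since the critical point $a$ follows this sequence. Let $A$ be the number of sequences of exact period $m$ in $\delta$ symbols.

Apply Lemma 5.2 to the repeated sequences of length $rm'$, where $m'$ divides $m$. Every corner of $\Gamma_0$ has exact period $p$. By Möbius inversion,
$$\mathbf i_p+\mathbf c_p=A,\tag{7}$$
where $\mathbf i_p$ and $\mathbf c_p$ count the points and the corners of exact period $p$ which follow $(W_j)$.

Next we bound $\mathbf c_p$ from below. Form a circle $S_j$ from $\mathbb R/\mathbb Z$ by collapsing to a point each closed arc which is cut off from $W_j$ by one of its corners. Tripling on the angles of $W_j$, followed by collapsing, gives a monotone map $S_j\to S_{j+1}$. It is continuous, because the two rays of a corner map into a single star, whose angles all have the same image in $S_{j+1}$. The composition $\psi:S_0\to S_0$ of $r$ such maps has degree $\delta$. In terms of a lift $\widetilde\psi$, the limit of $\delta^{-\ell}\,\widetilde\psi^{\circ\ell}$ defines a continuous monotone semiconjugacy from $\psi$ to multiplication by $\delta$ on the circle.

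Take a point of exact period $m$ under multiplication by $\delta$, and let $s\in S_0$ be the left endpoint of its fiber. The map $\psi^{\circ m}$ preserves this fiber, and sends nearby points on the left of it to points on the left of it. Hence it fixes $s$, and is not constant on any left neighborhood of $s$. A small left neighborhood is therefore never collapsed during these $p$ steps. It is an interval of angles $(\theta-\eta,\theta)$ which follows $W_0,\dots,W_p$, and $3^p\theta=\theta$.

The period of $\theta$ is a multiple of $r$, by the minimality of $r$. By the semiconjugacy it equals $rm=p$. Thus the $\theta$ ray belongs to $\Gamma_0$, and $s$ is a corner which follows $(W_j)$. Distinct fibers give distinct corners.

Multiplication by $\delta$ has $A$ points of exact period $m$ if $m>1$, and $A-1$ if $m=1$. So (7) gives $\mathbf i_p=0$ if $m>1$, and $\mathbf i_p\le1$ if $m=1$. Since $a$ is counted by $\mathbf i_p$, we conclude that $m=1$ and that $a$ is the only such point.

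Finally, if $\Gamma_{p-1}$ does not separate $a_i$ from $a_j$, then $W_{i+l}=W_{j+l}$ for $0\le l<p$. Hence $i\equiv j\pmod p$. ∎

### Cutting a face into pieces

The face $\mathcal F$ is the ***piece of depth zero***. For $\ell\ge1$, a ***piece of depth $\ell$*** is a component of the open set of $F\in\mathcal F$ with $v'\notin\Gamma_{\ell-1}$. Over a piece $\mathcal P$ of depth $\ell$, no critical value of $F^{\circ\ell}$ lies on $\Gamma_0$. Hence $\Gamma_\ell$ is a disjoint union of stars which moves holomorphically. The same is true of
$$\Gamma_\ell^\flat=\{x\in\mathbb C:\ v+4x^3\in\Gamma_\ell\}.$$
We label the arcs of $\Gamma_\ell^\flat$ by their directions at infinity, and so identify its dual tree for all $F\in\mathcal P$. Note that $v'\in\Gamma_\ell$ if and only if $a\in\Gamma^\flat_\ell$.

**Lemma 5.4 (Rigidity).** *Suppose that $F,G\in\mathcal P$, and that $a_F$ and $a_G$ are the centers of corresponding stars of $\Gamma_\ell^\flat$. Then $F=G$.*

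*Proof.* Both maps are Misiurewicz. Call a normalized quasiconformal map an ***$L$-matching*** if:

- it is the Böttcher conjugacy from $F$ to $G$ near infinity;
- it carries $\Gamma_L(F)$ onto $\Gamma_L(G)$, preserving angles and potentials;
- it carries the region containing each $a_j(F)$ to the region containing $a_j(G)$.

An $\ell$-matching is obtained by extending the holomorphic motion along a path from $F$ to $G$, using Słodkowski's theorem [S].

Let $h$ be an $L$-matching with $L\ge\ell$. After a change supported in one region, we may assume that $h(v_F)=v_G$. Define $h^\flat$, tangent to the identity at infinity, by
$$h(v_F+4x^3)=h(v_F)+4h^\flat(x)^3 .$$
The polynomial $h\circ F\circ\widehat h^{-1}$ has marked critical point $\widehat h(a_F)$. This point and $h^\flat(a_F)$ are both cube roots of $\big(h(v'_F)-h(v_F)\big)/4\neq 0$. They agree when $h$ is the identity, hence always, by the deformation (4). But $h^\flat$ preserves the labels of $\Gamma^\flat_\ell$, so $h^\flat(a_F)=a_G$. This proves that
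$$G\circ\widehat h=h\circ F .$$

Thus $\widehat h$ has the first two properties of an $(L+1)$-matching. To check the third, consider the sequence of regions of $\Gamma_{L+1}(F)$ followed by $a_F$. By Lemma 5.2, the corresponding sequence for $G$ is followed by some fixed point of $G^{\circ p}$. That point also follows $(W_j)$, so by Theorem 5.3 it is $a_G$. Hence $\widehat h$ is an $(L+1)$-matching.

Continue until $L\ge p-1$. The points $a_j$ now lie in distinct regions, so we can arrange that $h(a_j(F))=a_j(G)$ for all $j$. Then $\widehat h(a_j(F))$ is a preimage of $a_{j+1}(G)$ in the same region of $\Gamma_{L+1}(G)$ as $a_j(G)$. For $j\ne0$ this region contains no critical point, since $-a_G\in\Gamma_{L+1}(G)$. It therefore maps injectively, and $\widehat h(a_j(F))=a_j(G)$. For $j=0$ this was shown above.

So $h$ and $\widehat h$ agree on $\Gamma_L$ and on the marked orbit. They are isotopic relative to this set, since each region is a disk with at most one marked point. The marked orbit and the centers of $\Gamma_L$ form a finite invariant set containing the postcritical set. By Thurston's rigidity theorem with marked points ([DH1], [BCT]), $F$ and $G$ are conjugate by an affine map which agrees with $h$ on this finite set.

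That map is $x\mapsto\pm x$. If the sign were negative, the rays $\theta$ and $\theta+1/2$ would land together for every $\theta$ of period $p$. Any two distinct such pairs are linked, so all rays of period $p$ would land at one point. This is impossible for $p\ge2$, since tripling does not preserve their cyclic order. (Compare [BM, §3].) Hence $F=G$. ∎

**Lemma 5.5 (Tree Lemma).** *The set $\Lambda=\{F\in\mathcal P:\ v'\in\Gamma_\ell\}$ is a finite disjoint union of stars, and its dual graph in $\mathcal P$ is a tree. Hence $\pi_1(\mathcal P)$ is generated by conjugates of loops lying in pieces of depth $\ell+1$.*

*Proof.* Suppose that $v'$ lies on a ray of $\Gamma_\ell$. Then $F$ lies on a parameter ray whose angle $\theta$ is such that $3^{\ell+1}\theta$ has period $p$. There are finitely many such rays, and this whole ray lies in $\Lambda$. It is not co-periodic, since otherwise it would be an edge of the tessellation. So it lands at a Misiurewicz map in $\mathcal F$, for which the $3\theta$ ray lands at $v'$. This map belongs to $\mathcal P$. Otherwise it would satisfy $v'\in\Gamma_{\ell-1}$, so that $3^\ell\theta$ would have period $p$, and the parameter ray would not lie in $\mathcal P$ either.

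Now suppose that $v'$ is a center of $\Gamma_\ell$ for the map $F_0\in\mathcal P$, and let $y(F)$ be the holomorphic continuation of this center. Then $v'-y$ has a simple zero at $F_0$. This is a case of the transversality of critical relations [LSS1], which we can check as follows. A tangent vector to $\mathcal S_p$ along which $v'-y$ is stationary assigns velocities to the points of the finite postcritical set $\Sigma$. These velocities are fixed by the linear operator $X_\nu|_\Sigma\mapsto X_{F_0^*\nu}|_\Sigma$. The argument of Lemma 4.1 shows that the transpose of this operator has no nonzero fixed vector. Hence the velocities vanish, and so does the tangent vector.

Extend the motion of $\Gamma_\ell^\flat$ near $F_0$ to a holomorphic motion $h_F$ of the plane. The map $F\mapsto h_F^{-1}(a_F)$ is quasiregular (compare [DH2]), and by the preceding paragraph it has local degree one. It is therefore a local homeomorphism carrying $\Lambda$ to $\Gamma^\flat_\ell(F_0)$. Thus $F_0$ is the center of a star of $\Lambda$, whose corners correspond bijectively to those of a star of $\Gamma^\flat_\ell$.

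The position of $a_F$ now defines a map from the dual graph of $\Lambda$ to the dual tree of $\Gamma^\flat_\ell$. By Lemma 5.4 it is injective on stars, hence on links. A cycle would map to a closed path in a tree with no repeated link, which is impossible. The last assertion follows from van Kampen's theorem. ∎

**Lemma 5.6 (Deep Pieces).** *Every loop in a piece of depth $p$ is null-homotopic in $\mathcal S_p$.*

*Proof.* Near such a loop $F_t$, the union of $\Gamma_{p-1}$, the marked orbit, and a neighborhood of infinity moves holomorphically. By [S] the motion along the loop extends to a path of normalized maps $h_t$, with $h_0=\mathrm{id}$. The map $h_1$ fixes this union pointwise. By Theorem 5.3, each complementary disk contains at most one marked point. The Alexander trick in each disk joins $h_1$ to the identity through uniformly quasiconformal maps fixing the same set. Thus we may assume that $h_t$ is a loop.

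By (4), the given loop is homotopic in $\mathcal H$ to its image under the action of $h_t^{-1}$. This new loop lies in one fiber $Y$ of the map $w:\mathcal H\to\mathcal C$. Along it, $v'$ stays in one region $Z$ of $\Gamma_{p-1}(F_0)$.

By Lemma 3.1, $Y$ is a smooth curve. A point of $Y$ is specified by $v'$, a cube root $a$ of $(v'-w_1)/4$, and a preimage of each $w_j$ with $j\ne1$. Hence $v':Y\to\mathbb C$ is a finite covering, branched only over the points $w_j$. Since $Z$ is simply connected and contains at most one of these points, each component of its preimage is a disk. The loop is therefore null-homotopic in $\mathcal H$, and Theorem 2.2 applies. ∎

**Proof of Theorem B.** By Lemmas 5.5 and 5.6, and downward induction on the depth, every loop in $\mathcal F$ is null-homotopic in $\mathcal S_p$. For $p=1$ the same is true because $\mathcal S_1\cong\mathbb C$.

Hence every simple closed curve in $\mathcal F$ bounds a compact disk in $\mathcal S_p$. An edge together with its landing point is connected, leaves every compact set, and does not meet the curve. So it does not meet the disk, and the disk lies in $\mathcal F$. Thus $\mathcal F$ is simply connected. Finally, a graph in a closed connected surface is connected whenever all of its complementary regions are disks. ∎

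**Remark 5.7 (The Number of Faces).** Write $\mathbf d_p=N_3(p)$. For $p>1$ the tessellation has $6\mathbf d_p^2$ edges [BM, §5]. If $\mathbf v$ is the number of its parabolic vertices, then by Theorem B it has exactly $6\mathbf d_p^2+(2-p)\mathbf d_p-\mathbf v$ faces. Bonifant and Milnor derive the value $\mathbf v=3\mathbf d_p^2-p\,\mathbf d_p$ from their Conjecture MC1. With that value the number of faces is $3\mathbf d_p^2+2\mathbf d_p$.

## Appendix. A Lefschetz Theorem for Families

A generic $k$-dimensional linear section of a projective hypersurface complement includes by a $k$-connected map [HL]. We need a version for a family of sections in which individual members need not be generic. The proof adapts the Morse theoretic method of [AF].

**Theorem (Lefschetz Theorem for Families).** *Let $B$ be a smooth manifold, $E$ a complex vector space of dimension $k+1$, and $U$ the complement of $r\ge1$ linear hyperplanes in a complex vector space $W$. Let $e:B\times E\to W$ be smooth, complex linear in $E$, and a submersion at every $(b,q)$ with $q\ne0$. Then the map*
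$$e^{-1}(U)/\mathbb C^*\longrightarrow B\times(U/\mathbb C^*),\qquad(b,[q])\mapsto\big(b,[e(b,q)]\big)$$
*is $k$-connected.*

*Proof.* Let $X\subset B\times\mathbb P(E\oplus W)$ consist of the points $(b,[q:u])$ with $u\in U$. It is a vector bundle over $B\times(U/\mathbb C^*)$. Put $y=u-e(b,q)$. The subset $H\subset X$ where $y=0$ is $e^{-1}(U)/\mathbb C^*$. Thus we must deform any map $\alpha:(D^j,\partial D^j)\to(X,H)$ of a ball of dimension $j\le k$ into $H$, keeping the boundary fixed.

Choose a smooth compactly supported function $\beta:B\to[0,1]$ which is positive on the projection of the image of $\alpha$. Replace $X$ by the part where $\beta>0$. Fix Hermitian norms, and let $\Lambda$ be the product of the $r$ linear forms defining $U$. Put
$$s=\big(\|q\|^2+\|y\|^2\big)^{1/2},\qquad\sigma=\frac{\|y\|}{\beta s},\qquad\rho=\frac{\beta\,|\Lambda(u)|}{s^r},\qquad\psi=\log\rho-(r+1)\log\sigma .$$
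The functions $\sigma$ and $\rho$ are defined on $X$, and $\psi$ is defined on $X\smallsetminus H$. Each set $\{\rho\ge c\}$ with $c>0$ is compact.

**Step 1: Near $H$.** Fix a Riemannian metric on $B$. Where $q\ne0$, define a vector field $\xi$ as follows. Put $\dot u=0$, and let $(\dot b,\dot q)$ be the solution of $de(\dot b,\dot q)=y$ which minimizes $|\dot b|^2+\|\dot q\|^2/\|q\|^2$. This field is smooth and $\mathbb C^*$-invariant, so it descends to $X$. It satisfies $\dot y=-y$, and by compactness it has size $O(\|y\|/\|q\|)$ over the support of $\beta$. Hence, where $\sigma$ is small,
$$\xi(\log\sigma)=-1+O(\sigma),\qquad\xi(\log\rho)=O(\sigma).$$

Choose a small $\delta>0$, and put $V=\{\sigma\le\delta\}$. Then $\xi\psi>0$ on $V\smallsetminus H$. Along an orbit in $V$, the function $\sigma$ decays exponentially, while $\rho$ changes by a bounded factor. Thus the flow of $\xi$ converges, and defines a deformation retraction of $V$ onto $H$.

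**Step 2: Away from $H$.** Fix $b$ and the line spanned by $y$. This defines a complex submanifold of dimension $k+1$, on which we can normalize $y=y_0$ and use $q$ as coordinate. There
$$\psi=\log\big|\Lambda\big(y_0+e(b,q)\big)\big|+\tfrac12\log\big(\|q\|^2+\|y_0\|^2\big)+\text{constant},$$
which is strictly plurisubharmonic. Hence the Hessian of $\psi$ has at least $k+1$ positive directions at any critical point. This remains true after a $C^2$-small, compactly supported perturbation.

Choose $c$ so that $\psi>c$ on the part of the image of $\alpha$ outside $H$. The set $\{\psi\ge c,\ \sigma\ge\delta\}$ is compact, since $\rho$ is bounded below on it. Perturb $\psi$ outside $V$ so that its critical points in this set are nondegenerate. Choose an upward gradient-like field for $\psi$ which equals $\xi$ on $V$.

Every forward orbit in $\{\psi\ge c\}$ either enters the interior of $V$ or converges to a critical point. The orbits which converge to critical points fill finitely many immersed submanifolds of real codimension at least $k+1$, disjoint from $V$. Since $j\le k$, a small perturbation of $\alpha$, fixed near $\partial D^j$, misses them. By compactness the flow then carries the whole image into $V$ in finite time, while fixing $H$. Step 1 completes the deformation. ∎
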